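# Exact Flicker–Rallis periods and Asai test vectors for all generic representations of $\mathrm{GL}_n(\mathbb C)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every irreducible generic representation of $\mathrm{GL}_n(\mathbb C)$ we give one explicit Whittaker function and one explicit Schwartz function whose Flicker integral is exactly the Asai $L$-factor. We find the lowest $U(n)$-type on which Flicker integrals can be nonzero, and show that the $L$-factor is attained there. This gives the exact Flicker–Rallis period on the distinguished minimal $K$-type of every distinguished unitary generic representation. We also extend Wang's compact-average identity to arbitrary parabolic subgroups.

## 1. Introduction

### 1.1. Conventions

Let $n\ge2$, $G=\mathrm{GL}_n(\mathbb C)$, $H=\mathrm{GL}_n(\mathbb R)$ and $K=U(n)$. Let $N$ be the upper unipotent subgroup of $G$ and $A^+$ the group of positive diagonal matrices. Vectors are rows, $|\cdot|$ is the usual absolute value, and $a^{2\rho}=\prod a_j^{n+1-2j}$. Put $\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_{\mathbb C}(s)=2(2\pi)^{-s}\Gamma(s)$.

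We use the normalizations of Wang [W]. Compact groups have volume one, $\mathbb C$ carries twice Lebesgue measure, and $N(\mathbb R)\backslash H=A^+O(n)$ carries $2^na^{-2\rho}d^\times a\,dk$. The generic character is $\psi(u)=\exp(-4\pi\mathrm i\sum_j\operatorname{Im}u_{j,j+1})$.

For $\kappa\in\mathbb Z^n$ and $\nu\in\mathbb C^n$, put $\chi_j(z)=(z/|z|)^{\kappa_j}|z|^{2\nu_j}$ and $\nu_\Sigma=\sum\nu_j$. Let $I(\kappa,\nu)$ be the normalized induction of $\bigotimes\chi_j$ from the *lower* Borel subgroup. The Jacquet integral
$$\mathcal Jf(g)=\int_Nf(ug)\psi(u)^{-1}du$$
converges for $\operatorname{Re}\nu_1<\dots<\operatorname{Re}\nu_n$ and is entire in $\nu$ [Wal, 15.4.1]. Wang's model is carried to ours, with the characters reversed, by $f\mapsto f(w_n\,\cdot)$, where $w_n$ is the antidiagonal permutation matrix.

Every irreducible generic representation $\Pi$ of $G$ is an irreducible $I(\kappa,\nu)$, and the $\chi_j$ may be taken in any order. Let $\epsilon_j\in\{0,1\}$ be the parity of $\kappa_j$. The Asai factor of $\Pi$ is
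$$L(s,\Pi,\mathrm{As})=\prod_j\Gamma_{\mathbb R}(s+2\nu_j+\epsilon_j)\prod_{a<b}\Gamma_{\mathbb C}\Big(s+\nu_a+\nu_b+\tfrac{|\kappa_a-\kappa_b|}2\Big).$$
We normalize Whittaker functions by
$$\Gamma_{\kappa,\nu}=\prod_{a<b}\Gamma_{\mathbb C}\Big(1-\nu_a+\nu_b+\tfrac{|\kappa_a-\kappa_b|}2\Big),$$
which is finite when $I(\kappa,\nu)$ is irreducible. The integrals we study are
$$Z(s,W,\Phi)=\int_{N(\mathbb R)\backslash H}W(h)\Phi(e_nh)|\det h|^sdh,$$
$$\mathcal P(s,W)=\int_{N_{n-1}(\mathbb R)\backslash \mathrm{GL}_{n-1}(\mathbb R)}W(\operatorname{diag}(h,1))|\det h|^{s-1}dh.$$
The Flicker–Rallis period is $\mathcal P(W)=\mathcal P(1,W)$. We call $\Pi$ *distinguished* if it has a nonzero continuous $H$-invariant functional.

### 1.2. Previous results

- Wang [W] proved $\mathcal P(\mathcal Jf)=\frac{\pi^{n/2}}{\Gamma(n/2)}\int_{O(n)}f$ when $\nu=0$ and all $\kappa_j$ are even. He deduced the exact period on cohomological minimal $K$-types.
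- Lin and She [LS] found a single pair with $Z(s,W,\Phi)=L(s,\Pi,\mathrm{As})$ for cohomological $\Pi$. There the $\kappa_j$ are distinct and of equal parity, and all $\nu_j$ are equal.
- The spherical case goes back to Stade [S]. Chen and Cheng [CC] treated $\kappa=(\kappa_1,0,\dots,0)$.
- For general $\Pi$, Humphries and Jo [HJ] showed that the newform gives a polynomial multiple of the $L$-factor. They expressed its period through an auxiliary spherical representation.
- Jo and Yadav [JY] proved that $L(s,\Pi,\mathrm{As})$ is always a *finite sum* of Flicker integrals, as Beuzart-Plessis [BP] expected.
- Pattanayak, Wu and Zhang [PWZ] proved that the period of a distinguished generic representation is *nonzero* on its distinguished minimal $K$-type. This is the smallest $K$-type with an $O(n)$-fixed vector.

### 1.3. New results

In Theorems A and B, $\Pi=I(\kappa,\nu)$ is any irreducible generic representation, ordered so that $\kappa_1\le\dots\le\kappa_n$. We label $K$-types $V_\lambda$ by nondecreasing weights $\lambda$.

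Let $J=\{j:\kappa_j\text{ odd}\}$ and $r=|J|$, and let $\delta\in\{0,1\}$ be the parity of $r$. For each $r$-element set $I\subset\{1,\dots,n\}$, the minimal $K$-type contains a unique section $f_I$ whose value at each $k\in O(n)$ is the minor $\det k_{J,I}$ (Lemma 2.1). Let $Y_{ab}$ be $(4\pi\mathrm i)^{-1}$ times right differentiation along the Hermitian matrix $\mathrm i(E_{ba}-E_{ab})$. Define
$$f^\circ=\sum_I\operatorname{Pf}\big((Y_{ab})_{a,b\in I}\big)f_I\quad(r\text{ even}),\qquad f^\circ=\sum_{I\ni n}\operatorname{Pf}\big((Y_{ab})_{a,b\in I\setminus\{n\}}\big)f_I\quad(r\text{ odd}),$$
where products of operators are symmetrized. Put $W^\circ=\Gamma_{\kappa,\nu}\mathcal Jf^\circ$.

Let $h_d(x,y)$ be the reproducing kernel of the homogeneous harmonic polynomials of degree $d$ on $\mathbb R^n$, for the probability measure on the sphere. Put $\Phi_d(x)=h_d(x,e_n)e^{-\pi|x|^2}$. Thus $\Phi_0$ is the Gaussian and $\Phi_1=nx_n\Phi_0$.

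**Theorem A.** *For every irreducible generic $\Pi$,*
$$Z(s,W^\circ,\Phi_\delta)=L(s,\Pi,\mathrm{As}),\qquad \mathcal P(s,W^\circ)=\frac{L(s,\Pi,\mathrm{As})}{L(ns,\omega_\Pi|_{\mathbb R^\times})}.$$
*Here $\omega_\Pi$ is the central character, so the denominator is $\Gamma_{\mathbb R}(ns+2\nu_\Sigma+\delta)$. Both integrals converge absolutely when $\operatorname{Re}(s+2\nu_j)>0$ for all $j$. This includes $s=1$ when $\Pi$ is unitary.*

Now define a weight $\mu$. If an odd value $c$ occurs $2m_c+d_c$ times in $\kappa$, with $d_c\in\{0,1\}$, replace these entries by
$$\big((c-1)^{m_c},\,c^{d_c},\,(c+1)^{m_c}\big),$$
where exponents denote repetition. Leave the even entries unchanged. Put $d=\sum_cd_c$. Let $L_\kappa$ be the Levi subgroup whose blocks are the sets on which $\kappa$ is constant.

**Theorem B.**

1. *If some Flicker integral is nonzero on a vector of type $V_\lambda$ in $\Pi$, then $\lambda$ dominates $\mu$. That is, $\sum_{j\le l}\lambda_j\le\sum_{j\le l}\mu_j$ for all $l$, with equality for $l=n$.*
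2. *There is a vector $f^\flat$ of type $V_\mu$, constructed in §6, such that $W^\flat=\Gamma_{\kappa,\nu}\mathcal Jf^\flat$ satisfies*
$$Z(s,W^\flat,\Phi_d)=L(s,\Pi,\mathrm{As}),\qquad\mathcal P(s,W^\flat)=\frac{L(s,\Pi,\mathrm{As})}{\Gamma_{\mathbb R}(ns+2\nu_\Sigma+d)}.$$
3. *If $d=0$, then $f^\flat$ is the unique $O(n)$-fixed vector of type $V_\mu$ that agrees with $f^\circ$ on $L_\kappa$.*
4. *If $\Pi$ is unitary and distinguished, then $d=0$, $V_\mu$ is the distinguished minimal $K$-type, and*
$$\mathcal P(W^\flat)=\frac{\pi^{n/2}}{\Gamma(n/2)}\,L(1,\Pi,\mathrm{As}).$$

For a standard Levi subgroup $L$ with lower parabolic $P^-$, write $\operatorname{res}f=\delta_{P^-}^{-1/2}f|_L$. For unitary $\Pi$ put $\ell_\Pi(f)=\Gamma_{\mathbb R}(n)\mathcal P(\mathcal Jf)$. In rank one put $\ell_\Pi(f)=f(1)$.

**Theorem C.** *Let $\Pi_1,\dots,\Pi_p$ be irreducible unitary generic distinguished representations of $\mathrm{GL}_{n_1}(\mathbb C),\dots,\mathrm{GL}_{n_p}(\mathbb C)$, realized as principal series with their characters in any order. Let $\Pi=\Pi_1\times\dots\times\Pi_p$ and $n=\sum n_i$. Then for all $f\in\Pi$,*
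$$\ell_\Pi(f)=\int_{O(n)}(\ell_{\Pi_1}\otimes\dots\otimes\ell_{\Pi_p})\big(\operatorname{res}(kf)\big)\,dk.$$

Wang's Theorem 1.1 is the case $n_1=\dots=n_p=1$ of Theorem C. For $\nu=0$ and even $\kappa$ we have $L(1,\Pi,\mathrm{As})=\Gamma_{\kappa,0}$, so Theorem B(4) gives his value $\pi^{n/2}/\Gamma(n/2)$. Up to normalizations, the identity of [LS] is the cohomological case of Theorem B(2).

### 1.4. Method

We use the strategy of Lin and She: iterate Godement sections, bound $Z/L$ using the functional equation, and let $s\to+\infty$. In general the minimal $K$-type does not suffice. By Theorem B(1), all Flicker integrals vanish on it as soon as an odd $\kappa_j$ is repeated.

The main new step is Theorem 4.1. It applies to derivatives of every order of the minimal $K$-type. It bounds the degree of the polynomial $Z/L$ and expresses the top coefficient as an $O(n)$-average independent of $\nu$. Constructing test vectors then becomes an algebraic problem.

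## 2. The minimal $K$-type and its derivatives

Let $g_1,\dots,g_n$ be the rows of $g$, and put $\omega_j(g)=g_1\wedge\dots\wedge g_j$. Write $\langle\ ,\ \rangle$ for the standard bilinear form on $\mathbb C^n$ and on its exterior powers.

For nondecreasing $\lambda$, the Borel–Weil theorem realizes $V_\lambda$ as the space of functions
$$v(g)=\overline{\det g}^{\,-\lambda_n}\,P\big(\overline{\omega_1(g)},\dots,\overline{\omega_{n-1}(g)}\big),$$
where $P$ is a polynomial, homogeneous of degree $\lambda_{j+1}-\lambda_j$ in its $j$-th argument. The group $K$ acts by right translation. For lower triangular $b$ we have $v(bg)=\prod\bar b_{jj}^{-\lambda_j}v(g)$. Since $H$ is Zariski dense in $G$, the function $v$ is determined by its restriction to $O(n)$.

For unsorted $\kappa$, let $V_\kappa$ consist of the functions $k\mapsto v(wk)$ on $K$, where the permutation matrix $w$ sorts $\kappa$ and $v$ belongs to the space for the sorted weight. In all cases, the sections $f_v\in I(\kappa,\nu)$ with $f_v|_K=v|_K$, for $v\in V_\kappa$, form the minimal $K$-type. Put $W_v=\Gamma_{\kappa,\nu}\mathcal Jf_v$.

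**Lemma 2.1.**

1. *The function $\det k_{J,I}$ on $O(n)$ extends to an element $v_I\in V_\kappa$.*
2. *Let $\lambda$ be nondecreasing with no repeated odd entry, and let $x\in\mathbb R^n$. Then $\prod_{\lambda_j\text{ odd}}\langle x,k_j\rangle$ extends from $O(n)$ to an element of $V_\lambda$.*

*Proof.* On $O(n)$ we have $\langle\omega_j,\omega_j\rangle=1$, and $k_{a+1}\wedge\dots\wedge k_b$ is the contraction of $\omega_b$ with $\omega_a$.

For (1) we may assume $\kappa$ sorted. Split $J$ into maximal intervals. This writes $\det k_{J,I}$ as a polynomial of degree $\epsilon_n$ in $\omega_n$ and of degree $|\epsilon_{j+1}-\epsilon_j|$ in $\omega_j$ for $j<n$.

In (2), the degree in $\omega_j$ for $j<n$ is the number of odd entries among $\lambda_j,\lambda_{j+1}$. The degree in $\omega_n$ is the parity of $\lambda_n$.

In both cases each degree has the required parity, and for $j<n$ it is at most the required degree. Multiply by powers of $\langle\omega_j,\omega_j\rangle$. ∎

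Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$ for the real Lie algebra of $G$, where $\mathfrak p$ is the space of Hermitian matrices. To $X\in\mathfrak g$ attach the linear form
$$\xi_X(A)=2\pi\operatorname{tr}\big(A(X+X^*)\big),\qquad A\in M_n(\mathbb C).$$
This identifies $S^m(\mathfrak p_{\mathbb C})$ with the space $\mathbb C[A]_m$ of homogeneous polynomials of degree $m$ in $A$. Under this identification $Y_{ab}$ corresponds to $A_{ab}-A_{ba}$.

Put $\mathcal F_m=\mathbb C[A]_m\otimes V_\kappa$. Its elements are functions $F(A,g)$, and $K$ acts by $(kF)(A,g)=F(k^{-1}Ak,gk)$. For $F=\xi_{X_1}\cdots\xi_{X_m}\otimes v$ with $X_i\in\mathfrak p$, set
$$f_F=\operatorname{sym}(X_1\cdots X_m)f_v,\qquad W_F=\operatorname{sym}(X_1\cdots X_m)W_v,$$
and extend linearly. These maps are $K$-equivariant. By the Poincaré–Birkhoff–Witt theorem, the $f_F$ with $F\in\mathcal F_j$, $j\le m$, span $U_m(\mathfrak g)V_\kappa$. If $I(\kappa,\nu)$ is irreducible, every $K$-finite vector is therefore a finite sum of vectors $f_F$.

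## 3. An integral formula

Consider triangular arrays $z=(z_{l,i})_{1\le i\le l\le n}$ of positive numbers, with last row $z_{n,i}=a_i$. Put $|z_l|=\prod_iz_{l,i}$, $|z_0|=1$, $t_l=|z_l|/|z_{l-1}|$ and $t^{2\nu}=\prod t_l^{2\nu_l}$.

For $l<n$, let $M_l$ be the $l\times(l+1)$ matrix whose only nonzero entries are
$$(M_l)_{ii}=z_{l+1,i}/z_{l,i},\qquad (M_l)_{i,i+1}=z_{l,i}/z_{l+1,i+1}.$$
These entries, together with $a_n$, are called the *arrows*. The scaling
$$z_{l,i}\mapsto\tau^{\,n+1+l-2i}z_{l,i}\tag{3.1}$$
multiplies every arrow by $\tau$ and every $t_l$ by $\tau^n$. Degrees of polynomials in the arrows refer to this scaling.

Put $M_{[l]}=M_l\cdots M_{n-1}$ and $M_{[n]}=1_n$. The row spaces of the $M_{[l]}$ form a complete flag. So there is a real matrix $g(z)$ such that, for every $l$, $\omega_l(g(z))$ is the wedge of the rows of $M_{[l]}$. For sorted $\kappa$ and $v\in V_\kappa$, the value $v(g(z))$ is a homogeneous polynomial in the arrows of degree
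$$\Delta=\sum_ll(n-l)(\kappa_{l+1}-\kappa_l)=\sum_{a<b}(\kappa_b-\kappa_a).$$

The next result is a vector-valued form of Givental's integral [G]. It comes from Jacquet's Godement sections [J], as do the recursions in [IM] and [LS]. Norms are Hilbert–Schmidt norms.

**Proposition 3.1.** *For nondecreasing $\kappa$, $v\in V_\kappa$ and $a\in A^+$,*
$$W_v(a)=2^{n(n-1)}a^{2\rho}\int v(g(z))\,t^{2\nu}e^{-2\pi\sum_l\|M_l\|^2}\prod_{l<n}\prod_id^\times z_{l,i}.\tag{3.2}$$
*In particular $W_v$ is entire in $\nu$.*

*Proof.* Both $a_i/z_{l,i}$ and $z_{l,i}/a_{i+n-l}$ are products of arrows. Hence the integral and all its $a$-derivatives converge locally uniformly in $(a,\nu)$. So we may assume $\operatorname{Re}\nu_1<\dots<\operatorname{Re}\nu_n$. We use induction on $n$, the case $n=1$ being trivial. Primes refer to the first $n-1$ characters.

Write $v(g)=\overline{\det g}^{\,-\kappa_n}P((1_{n-1},0)g)$, with $P$ an antiholomorphic polynomial. For an $(n-1)\times n$ matrix $X$, the function $v^X(g')=\overline{\det g'}^{\,-\kappa_n}P(g'X)$ lies in $V_{\kappa'}$. Define
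$$\phi(g)=\chi_n(\det g)|\det g|^{n-1}\int_{\mathrm{GL}_{n-1}(\mathbb C)}f'_{v^X}(h^{-1})e^{-2\pi\|X\|^2}\chi_n(\det h)|\det h|^n\,dh,\qquad X=(h,0)g.$$
A change of variable in $h$ shows that $\phi$ has the left equivariance of $I(\kappa,\nu)$.

The integrand is left $U(n-1)$-invariant in $h$. We may therefore integrate over lower, or over upper, triangular $h$ with positive diagonal entries $h_j$. We normalize $dh$ so that the two measures are
$$\prod_j4h_j^{-2(n-1-j)}d^\times h_j\prod_{i>j}dh_{ij},\qquad\prod_j4h_j^{-2(j-1)}d^\times h_j\prod_{i<j}dh_{ij}.$$
They correspond under conjugation by $w_{n-1}$.

For $g=k\in K$, use lower triangular $h$. Then
$$f'_{v^X}(h^{-1})=P((1_{n-1},0)k)\prod_jh_j^{-2\nu_j+n-2j+\kappa_n-\kappa_j},$$
and so
$$\phi(k)=v(k)\prod_{j<n}4\int_0^\infty h_j^{2+2\nu_n-2\nu_j+\kappa_n-\kappa_j}e^{-2\pi h_j^2}d^\times h_j=\frac{\Gamma_{\kappa,\nu}}{\Gamma_{\kappa',\nu'}}v(k).$$
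Thus $W_v=\Gamma_{\kappa',\nu'}\mathcal J\phi$. The same computation with absolute values shows that the double integral defining $\mathcal J\phi$ converges absolutely.

Write elements of $N$ as $\operatorname{diag}(u,1)\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$, substitute $h\mapsto hu^{-1}$, and integrate over $u$. This gives
$$W_v(a)=(\det a)^{2\nu_n+n-1}\iint W'_{v^X}(h^{-1})e^{-2\pi\|X\|^2+4\pi\mathrm i\operatorname{Im}x_{n-1}}\chi_n(\det h)|\det h|^n\,dx\,dh,$$
where now $X=h(1_{n-1},x)a$.

Take $h=b^{-1}u$, with $b$ positive diagonal and $u$ upper unipotent. Then $W'(h^{-1})=\psi(u)^{-1}W'(b)$. The matrix $X$ is upper triangular with $X_{ii}=a_i/b_i$, and the measure $dx\,dh$ becomes
$$\prod_{j\le n}a_j^{-2(j-1)}\prod_{j<n}4b_j^{2j}d^\times b_j\prod_{i<j}dX_{ij}.$$
The characters combine to $\exp\big(4\pi\mathrm i\sum_i(b_i/a_{i+1})\operatorname{Im}X_{i,i+1}\big)$. For a polynomial $R$ and real $c$,
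$$\int_{\mathbb C}R(\bar\zeta)e^{-2\pi|\zeta|^2+4\pi\mathrm ic\operatorname{Im}\zeta}d\zeta=R(c)e^{-2\pi c^2}.$$
Since $v^X$ is an antiholomorphic polynomial in $X$, integration over the $X_{ij}$ replaces $X$ by $M=M_{n-1}$, with $z_{n-1,i}=b_i$. We obtain
$$a^{-2\rho}W_v(a)=4^{n-1}\int t_n^{2\nu_n}e^{-2\pi\|M\|^2}\,b^{-2\rho'}W'_{v^M}(b)\,d^\times b.$$
Finally $v^M(g(z'))=v(g(z))$, where $z'$ consists of the first $n-1$ rows of $z$. This completes the induction. ∎

Let $\check M_l$ be obtained from $M_l$ by negating the superdiagonal and transposing. Put
$$\Lambda_1=0,\qquad\Lambda_{l+1}=\check M_lM_l,\qquad\Lambda=\Lambda_n.$$
Direct multiplication gives the following fact.

**(3.3)** *The matrices $\Lambda_l$ and, for $l<n$, $M_l\check M_l$ are tridiagonal. Both have $(i,i+1)$ entry $z_{l,i}/z_{l,i+1}$ and $(i+1,i)$ entry $-z_{l,i}/z_{l,i+1}$. Their $i$-th diagonal entries are $\frac12z_{l,i}\partial_{z_{l,i}}\|M_{l-1}\|^2$ and $-\frac12z_{l,i}\partial_{z_{l,i}}\|M_l\|^2$ respectively, with $M_0=0$.*

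**Proposition 3.2.** *Let $\kappa$ be nondecreasing and $F\in\mathcal F_m$. Then $W_F(a)$ is given by (3.2) with $v(g(z))$ replaced by a polynomial $Q_F$ in $\nu$ and the arrows. Its degree in the arrows is at most $2m+\Delta$, and its part of that degree is $F(-\Lambda^{\mathsf T},g(z))$.*

*Proof.* We use induction on $m$. Modulo $U_{m-1}(\mathfrak g)V_\kappa$, we may reorder the factors $X_i$ and change them by elements of $\mathfrak k$. This does not change $\prod\xi_{X_i}$. By the Iwasawa decomposition, it suffices to treat $X_1\cdots X_mW_v$ where the first factors lie in $\mathfrak n$ and the others are real diagonal.

At $a$, a factor $X\in\mathfrak n$ acts by the scalar
$$-2\pi\sum_i(a_i/a_{i+1})\big(X_{i,i+1}-\overline{X_{i,i+1}}\big)=\xi_X(-\Lambda^{\mathsf T}).$$
A factor $E_{ii}$ acts by $a_i\partial_{a_i}$. Applied to the exponential in (3.2), it produces the factor $-4\pi\Lambda_{ii}=\xi_{E_{ii}}(-\Lambda^{\mathsf T})$. Applied to the other factors, it does not raise the degree. The entries of $\Lambda$ have degree two, so the result follows. ∎

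We choose $Q_F$ linearly in $F$, by choosing it on a basis.

## 4. The leading coefficient of a Flicker integral

Let $\mathbf 1=(1,\dots,1)$. Let $T$ be the strictly upper triangular matrix with all entries above the diagonal equal to $1$.

**Theorem 4.1.** *Let $\kappa$ be nondecreasing and let $\Pi=I(\kappa,\nu)$ be irreducible. Let $F\in\mathcal F_m$, let $p$ be a homogeneous polynomial of any degree $d$ on $\mathbb R^n$, and put $q=m+(d-r)/2$.*

*The integral $Z(s,W_F,p\Phi_0)$ converges absolutely when all $\operatorname{Re}(s+2\nu_j)>0$. It vanishes unless $q\in\mathbb Z_{\ge0}$. If $q\in\mathbb Z_{\ge0}$, then*
$$\frac{Z(s,W_F,p\Phi_0)}{L(s,\Pi,\mathrm{As})}=C(F,p)\Big(\frac s{2\pi}\Big)^q+(\text{a polynomial in $s$ of degree}<q),$$
*where*
$$C(F,p)=\int_{O(n)}F(k^{-1}Tk,k)\,p(\mathbf 1k)\,dk.$$

### 4.1. Two quoted results

The first is [BP, Theorem 1]. For irreducible generic $\Pi$, the quotient $Z/L$ is entire, and
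$$\frac{Z(1-s,\widetilde W,\widehat\Phi)}{L(1-s,\Pi^\vee,\mathrm{As})}=c_\Pi\frac{Z(s,W,\Phi)}{L(s,\Pi,\mathrm{As})}.\tag{4.1}$$
Here $\widetilde W(g)=W(w_n(g^{\mathsf T})^{-1})$, and the Fourier transform uses $e^{2\pi\mathrm ix}$. For our characters, $c_\Pi$ is a nonzero constant independent of $s$.

The second is an identity equivalent to Stade's formula [S]. We use the form proved in [OSZ, §5], with all variables inverted. For $c>0$ and $\operatorname{Re}\lambda_j>0$,
$$\int t^\lambda\exp\Big(-ca_n-\sum_{l,i,j}(M_l)_{ij}\Big)d^\times z=c^{-\sum\lambda_j}\prod_j\Gamma(\lambda_j)\prod_{i<j}\Gamma(\lambda_i+\lambda_j).$$
Here the integral is over all entries of $z$.

Put $E=a_n^2+2\sum_l\|M_l\|^2$. Take $c=\frac12$, square the variables, and apply (3.1) with $\tau=\sqrt{2\pi}$. For $\operatorname{Re}(s+2\nu_j)>0$ this gives
$$S_\nu(s):=2^{n^2}\int t^{2\nu}|z_n|^se^{-\pi E}d^\times z=\prod_j\Gamma_{\mathbb R}(s+2\nu_j)\prod_{i<j}\Gamma_{\mathbb C}(s+\nu_i+\nu_j).\tag{4.2}$$

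### 4.2. Growth and concentration

Put $\varphi=E/2-\log|z_n|$. View each arrow $z_\bullet/z_{\bullet'}$ as an edge from $\bullet$ to $\bullet'$, and view $a_n$ as an edge from $(n,n)$ to a sink. Then $a_i$ is the product of the arrows along any path from $(n,i)$ to the sink, and every arrow lies on some such path.

Averaging over paths gives $\log|z_n|=\sum_\alpha b_\alpha\log\alpha$, where the sum is over all arrows and every $b_\alpha$ is positive. Hence $\varphi$ is proper, bounded below and strictly convex in the coordinates $\log z_{l,i}$. Let $z^*$ be its unique critical point. Differentiating along (3.1) gives $E(z^*)=n^2$.

**Lemma 4.2.** *We have $|z_l^*|=1$ for all $l$. Let $\nu\in\mathrm i\mathbb R^n$, let $Q$ be a homogeneous polynomial of degree $e$ in the arrows, and put*
$$I_Q(s)=2^{n^2}\int Q\,t^{2\nu}|z_n|^se^{-\pi E}d^\times z.$$
*Then $I_Q(s)/L(s,\Pi,\mathrm{As})$ has polynomial growth on $\operatorname{Re}s\ge\frac12$. As $s\to+\infty$, this quotient equals $(s/2\pi)^{(e-\Delta-r)/2}(Q(z^*)+o(1))$.*

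*Proof.* The set $\Sigma=\{E=n^2\}$ is a cross-section for (3.1). So $d^\times z=d^\times\tau\,d\theta$ for a Radon measure $d\theta$ of full support on $\Sigma$. Hence
$$I_Q(s)=2^{n^2}\gamma(n^2s+e+2n\nu_\Sigma)\int_\Sigma Q\,t^{2\nu}|z_n|^sd\theta,\qquad\gamma(w)=\tfrac12(\pi n^2)^{-w/2}\Gamma(w/2).$$
The function $Qt^{2\nu}$ is bounded and continuous on $\Sigma$. By (4.2), $\int_\Sigma|z_n|^\sigma d\theta<\infty$ for every $\sigma>0$.

By the properties of $\varphi$, the function $\log|z_n|$ on $\Sigma$ has compact superlevel sets and a unique maximum, at $z^*$. So the probability measures proportional to $|z_n|^sd\theta$ converge weakly to the point mass at $z^*$ as $s\to+\infty$. Stirling's formula then gives
$$I_Q(s)/S_0(s)=(s/2\pi)^{e/2+n\nu_\Sigma}\big(Q(z^*)t(z^*)^{2\nu}+o(1)\big).$$

For $Q=1$, formula (4.2) shows that the left side is asymptotic to $(s/2\pi)^{n\nu_\Sigma}$. Thus $t(z^*)^{2\nu}=1$ for all imaginary $\nu$, and so all $|z^*_l|=1$. The stated asymptotic now follows from
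$$L(s,\Pi,\mathrm{As})/S_0(s)\sim(s/2\pi)^{n\nu_\Sigma+(\Delta+r)/2}.$$

We also have $|z_n|\le1$ on $\Sigma$, so the integral over $\Sigma$ is bounded on $\operatorname{Re}s\ge\frac12$. On this half-plane, both $\log|\gamma(n^2s+e+2n\nu_\Sigma)|$ and $\log|L(s,\Pi,\mathrm{As})|$ equal
$$\operatorname{Re}\Big(\frac{n^2s}2\Big(\log\frac s{2\pi}-1\Big)\Big)+O(\log(2+|s|)).$$
This proves polynomial growth. ∎

### 4.3. The critical point

Tridiagonal matrices at the critical points of such integrals appear in Givental's work on the Toda lattice [G]. We need the following precise description.

**Lemma 4.3.** *At $z=z^*$ there is $k_0\in O(n)$ such that*
$$-\Lambda^{\mathsf T}=k_0^{-1}Tk_0,\qquad a_ne_n=\mathbf 1k_0,\qquad\omega_l(g(z^*))=\omega_l(k_0)\quad(1\le l\le n).$$

*Proof.* Put $x=a_ne_n$. By (3.3), the equations $d\varphi=0$ say that
$$M_l\check M_l=\Lambda_l\quad(l<n),\qquad\Lambda+\Lambda^{\mathsf T}=1_n-x^{\mathsf T}x.$$
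The first equations give $M_l\Lambda_{l+1}=\Lambda_lM_l$, and hence
$$M_{[l]}\Lambda=\Lambda_lM_{[l]}=\check M_{l-1}M_{[l-1]},\tag{4.3}$$
where the right side is zero for $l=1$.

Choose $k_0\in O(n)$ whose first $l$ rows span the row space of $M_{[l]}$ for every $l$. By (4.3), the matrix $B=k_0\Lambda k_0^{-1}$ is strictly lower triangular. Moreover $B+B^{\mathsf T}=1_n-y^{\mathsf T}y$, where $y=xk_0^{-1}$. The diagonal entries give $y_j=\pm1$. After changing the signs of some rows of $k_0$, we have $y=\mathbf 1$, and then $B=-T^{\mathsf T}$. This proves the first two assertions.

Write $\omega_l(g(z^*))=c_l\,\omega_l(k_0)$. Let $C$ be the $n\times l$ matrix with columns $\Lambda^{l-1}x^{\mathsf T},\dots,\Lambda x^{\mathsf T},x^{\mathsf T}$. We compute $\det(M_{[l]}C)$ in two ways.

First, $M_{[l]}x^{\mathsf T}=z_{l,l}e_l^{\mathsf T}$. By (4.3) and (3.3), $M_{[l]}C$ is lower triangular with diagonal $z_{l,1},\dots,z_{l,l}$. Its determinant is $|z_l^*|=1$.

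Second, the determinant is $c_l$ times the top $l\times l$ minor of $k_0C$. The columns of $k_0C$ are $(-T^{\mathsf T})^j\mathbf 1^{\mathsf T}$ for $j=l-1,\dots,0$. Such a column begins with $j$ zeros followed by $(-1)^j$, so the minor is $1$. Hence $c_l=1$. ∎

### 4.4. Proof of Theorem 4.1

By Proposition 3.2,
$$Z(s,W_F,p\Phi_0)=2^{n^2}\int Q\,t^{2\nu}|z_n|^se^{-\pi E}d^\times z,\qquad Q=\int_{O(n)}Q_{kF}\;p(a_ne_nk)\,dk.$$
Every polynomial in the arrows is $O(e^{\pi E/2})$. So (4.2) and (3.1) give absolute convergence, and holomorphy in $(s,\nu)$, on the convex domain
$$\mathcal D=\{(s,\nu):\operatorname{Re}(s+2\nu_j)>0\text{ for all }j\}.$$
If $d\not\equiv r\pmod 2$, the substitution $h\mapsto-h$ shows that $Z=0$. So assume $q\in\mathbb Z$.

The polynomial $Q$ has degree at most $2m+\Delta+d$. By Lemma 4.3, its part of that degree has the following value at $z^*$:
$$\int_{O(n)}F(k^{-1}k_0^{-1}Tk_0k,\,k_0k)\,p(\mathbf 1k_0k)\,dk=C(F,p).$$

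Suppose first that $\nu$ is imaginary, so that $I(\kappa,\nu)$ is irreducible. By Lemma 4.2, $Z/L$ has polynomial growth on $\operatorname{Re}s\ge\frac12$. By linearity, this holds for every $K$-finite Whittaker function and every polynomial multiple of $\Phi_0$.

It therefore also holds for $\Pi^\vee$, $\widetilde W_F$ and $\widehat{p\Phi_0}$. Here we pass from $\psi^{-1}$ to $\psi$ by left translation by $\operatorname{diag}((-1)^{n-j})_j$, which does not change $Z$. By (4.1), the entire function $Z/L$ has polynomial growth on $\mathbb C$, so it is a polynomial.

By Lemma 4.2, this polynomial is $(s/2\pi)^q(C(F,p)+o(1))$ as $s\to+\infty$. Thus $Z/L=0$ if $q<0$, and
$$\partial_s^q(Z/L)=q!\,(2\pi)^{-q}C(F,p)\qquad\text{if }q\ge0.$$
These holomorphic identities hold for $\operatorname{Re}s>0$ and all imaginary $\nu$. Hence they hold throughout $\mathcal D$. ∎

## 5. Proof of Theorem A

Call a map $x\mapsto F_x$ from $\mathbb R^n$ to $\mathcal F_m$ a *covariant of degree $d$* if it is a homogeneous harmonic polynomial of degree $d$ and $kF_{xk}=F_x$ for all $k\in O(n)$.

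**Corollary 5.1.** *Let $F_x\in\mathcal F_m$ be a covariant of degree $d$ with $2m+d=r$. Put $W=W_{F_{e_n}}$ and $c=F_{\mathbf 1}(T,1)$. Then*
$$Z(s,W,\Phi_d)=c\,L(s,\Pi,\mathrm{As})=\Gamma_{\mathbb R}(ns+2\nu_\Sigma+d)\,\mathcal P(s,W),$$
*and both integrals converge absolutely on $\mathcal D$.*

*Proof.* We have $kF_{e_n}=F_{e_nk^{-1}}$ and $h_d(xk,e_n)=h_d(x,e_nk^{-1})$. The reproducing property gives
$$\int_{O(n)}h_d(xk,e_n)\,kF_{e_n}\,dk=F_x.\tag{5.1}$$
Take $x=\mathbf 1$ and evaluate at $(T,1)$. This shows that the constant in Theorem 4.1 is $c$. Since $q=0$, the first equality follows.

Now take $x=a_ne_n$ in (5.1). This gives
$$Z(s,W,\Phi_d)=2^n\int_{A^+}W(a)\,a_n^de^{-\pi a_n^2}(\det a)^sa^{-2\rho}d^\times a,$$
which converges absolutely on $\mathcal D$. Write $a=a_n\operatorname{diag}(a',1)$. The $a_n$-integral, with one factor $2$, is $\Gamma_{\mathbb R}(ns+2\nu_\Sigma+d)$. Since $W$ is $O(n-1)$-fixed, the remaining integral is $\mathcal P(s,W)$. ∎

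For a set $I$ of size $2j+\eta$ with $\eta\in\{0,1\}$, let $\operatorname{Pf}_I(A,x)$ be the coefficient of $e_I=\bigwedge_{i\in I}e_i$ in
$$\Omega(A,x)=x^{\wedge\eta}\wedge\frac1{j!}\Big(\sum_{a,b}A_{ab}\,e_a\wedge e_b\Big)^{\wedge j}.$$
Then
$$\operatorname{Pf}_I(T,\mathbf 1)=1.\tag{5.2}$$
To see this, expand along $x$ if $\eta=1$, and along the first index if $\eta=0$. By induction on $|I|$, the result is an alternating sum of an odd number of ones.

Write $r=2m+\delta$ and put
$$F^\circ_x=\sum_{|I|=r}\operatorname{Pf}_I(A,x)\otimes v_I\in\mathcal F_m.$$
By definition $f^\circ=f_{F^\circ_{e_n}}$. For $k\in O(n)$,
$$F_x^\circ(A,k)=\Big\langle\Omega(A,x),\bigwedge_{j\in J}k_j\Big\rangle,\qquad\Omega(k^{-1}Ak,xk)=\Omega(A,x)k.$$
So $F^\circ_x$ is a covariant of degree $\delta$, and $F^\circ_{\mathbf 1}(T,1)=\operatorname{Pf}_J(T,\mathbf 1)=1$. Corollary 5.1 gives Theorem A. For its last sentence, recall that $|\operatorname{Re}\nu_j|<\frac12$ when $\Pi$ is unitary and generic. ∎

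## 6. Proof of Theorem B

### 6.1. Restriction to Levi subgroups

Let $L$ be a standard Levi subgroup, and put $K_L=K\cap L$ and $O_L=O(n)\cap L$. In this subsection $\kappa$ may be in any order.

Evaluation at $1$ is an extremal weight vector of $V_\kappa^*$, so it generates an irreducible $K_L$-module. Hence restriction to $K_L$ maps $V_\kappa$ onto the minimal $K_L$-type $V_\kappa^L$. The constructions of §2 apply to $L$. Write $F|_L$ for the restriction of $F(A,k)$ to block diagonal $A$ and $k$.

**Lemma 6.1.** *If $r=2m$ and $F\in\mathcal F_m$ is $O(n)$-fixed, then $\operatorname{res}f_F=f_{F|_L}$.*

*Proof.* We first show, for every $m$ and every $F\in\mathcal F_m$, that
$$\operatorname{res}f_F-f_{F|_L}\in U_{m-1}(\mathfrak l)V^L_\kappa.$$
Each $X\in\mathfrak p$ is the sum of an element of the nilradical of $\operatorname{Lie}P^-$, the block diagonal part of $X$, and an element of $\mathfrak k$. Expand $X_1\cdots X_m$ and put the factors in this order, modulo lower-order terms. Terms beginning in the nilradical vanish on $L$. Terms ending in $\mathfrak k$ lie in $U_{m-1}(\mathfrak g)V_\kappa$. The twist by $\delta_{P^-}^{-1/2}$ changes only lower-order terms. The claim follows by induction on $m$.

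Under the hypotheses of the lemma, the difference is $O_L$-fixed. By averaging, it is a sum of vectors $f_{F'}$, where each $F'$ is $O_L$-fixed and has degree $j<m$ in $A$. Such an $F'$ is determined by $F'(A,1)$. Invariance under diagonal sign matrices forces every monomial of $F'(A,1)$ to contain every index of $J$. Since $2j<r$, we get $F'=0$. ∎

### 6.2. Part (1)

The factor $\Phi(a_ne_nk)$ is left $O(n-1)$-invariant in $k$. So a nonzero Flicker integral on $V_\lambda$ requires $V_\lambda^{O(n-1)}\ne0$. An irreducible $U(n-1)$-module has an $O(n-1)$-fixed vector only if all entries of its weight are even. By the interlacing rule, $\lambda$ has no repeated odd entry.

Since $\kappa$ is a weight of $V_\lambda$, the partial sums $D(l)=\sum_{j\le l}(\kappa_j-\lambda_j)$ are nonnegative, and $D(n)=0$. Consider a block $\{a+1,\dots,a+b\}$ on which $\kappa$ equals an odd number $c$. There the increments $c-\lambda_j$ are nonincreasing, and at most one is zero.

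For $0<j<b$, it follows that either the first $j$ increments are all $\ge1$, or the last $b-j$ are all $\le-1$. Hence $D(a+j)\ge\min(j,b-j)$. This lower bound is the corresponding partial sum of $\kappa-\mu$. All other partial sums of $\kappa-\mu$ vanish. ∎

### 6.3. Part (2)

Put $L=L_\kappa$ and $m=\sum_cm_c$, so that $2m+d=r$. Let $J_c=\{j:\kappa_j=c\}$. The weight $\mu$ is nondecreasing and has $d$ odd entries, all distinct.

*Step 1: an embedding $\Theta:V_\mu\to\mathcal F_m$.* Put
$$u(A)=\prod_{c\text{ odd}}\det(A_{ab}),$$
where, in the factor for $c$, the index $a$ runs over the first $m_c$ elements of $J_c$ and $b$ runs over the last $m_c$. The weight of $u$ is $\mu-\kappa$.

Since our weights are nondecreasing, the simple raising operators are $R_j=E_{j+1,j}$. They act as derivations, by
$$R_jA_{ab}=\delta_{bj}A_{a,j+1}-\delta_{a,j+1}A_{jb}.$$
If $\kappa_j=\kappa_{j+1}$, then $R_ju=0$. Otherwise $\kappa_{j+1}-\kappa_j\ge\epsilon_j+\epsilon_{j+1}$, and $R_j^{1+\epsilon_j+\epsilon_{j+1}}u=0$ because each index $i$ occurs at most $\epsilon_i$ times in any monomial of $u$. So in all cases
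$$R_j^{\kappa_{j+1}-\kappa_j+1}u=0.$$

As a module over the algebra generated by the raising operators, $V_\kappa^*$ is generated by evaluation at $1$, subject to exactly these relations. Hence $\mathcal F_m$ contains a highest weight vector $F$ of weight $\mu$ with $F(A,1)=u(A)$. This is the standard tensor product criterion of [PRV]. Let $\Theta$ be the resulting $K$-embedding.

By Lemma 2.1 there are $w_x\in V_\mu$ with $w_x(k)=\prod_{\mu_j\text{ odd}}\langle x,k_j\rangle$ on $O(n)$. This is harmonic in $x$, since the $k_j$ are orthonormal. So $F_x^\flat=\Theta(w_x)$ is a covariant of degree $d$. Put $P(A,x)=F^\flat_x(A,1)$. We must show that $P(T,\mathbf 1)\ne0$.

For $k=(k^{(c)})_c\in O_L$, covariance gives
$$P(k^{-1}Ak,xk)=\prod_c(\det k^{(c)})^c\,P(A,x).\tag{6.1}$$
Each monomial of $P$ has $2m+d=r$ indices. Taking sign matrices in (6.1) shows that it contains each index of $J$ exactly once, and no other index. Taking permutation matrices shows that $P$ is alternating in the indices of each odd block $J_c$.

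*Step 2: block diagonal $A$.* The weights $\kappa$ and $\mu$ agree on the centre of $K_L$. The corresponding eigenspace $V'\subset V_\mu$ is the irreducible $K_L$-module generated by the highest weight vector. Evaluation at $1$ factors through the projection onto $V'$. We deduce:

**(6.2)** *A nonzero $K_L$-map from $V_\mu$ to a module with central character $\kappa$ is the projection onto $V'$ followed by an injection. In particular, it kills no $w$ with $w(1)\ne0$.*

Apply this to the map $w\mapsto\Theta(w)|_L$. Its image is generated by $u$, and $w_{\mathbf 1}(1)=1$. So the restriction of $P$ to block diagonal $A$ is nonzero, and it has degree $m_c$ in the block $J_c$ of $A$.

The monomials that can occur in this restriction form one orbit under permutations within the odd blocks. By alternation, the restriction is a nonzero multiple of $\prod_{c\text{ odd}}\operatorname{Pf}_{J_c}(A,x)$. Rescale $\Theta$ so that this multiple is $1$, and define
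$$f^\flat=f_{F^\flat_{e_n}}.$$
By (5.2), the monomials with no off-block entry of $A$ contribute $1$ to $P(T,\mathbf 1)$.

*Step 3: the other monomials cancel.* Call an index of a monomial *free* if it occurs in a factor $x_a$ or in an off-block factor $A_{ab}$. The number of free indices in $J_c$ is congruent to $d_c$ modulo $2$. A monomial with an off-block factor has at least $d+2$ free indices, so some block contains at least two.

In the first such block, exchange the two smallest free indices. This is an involution on the set of these monomials, and by (6.1) it reverses the sign of the coefficient. It preserves the value of the monomial at $(T,\mathbf 1)$, because an off-block entry $T_{ab}$ depends only on the blocks containing $a$ and $b$. So these monomials contribute zero.

Hence $P(T,\mathbf 1)=1$, and Corollary 5.1 proves (2). ∎

### 6.4. Parts (3) and (4)

Let $d=0$. The functions $F^\flat|_L$ and $F^\circ|_L$ are $O_L$-fixed, and both equal $\prod_c\operatorname{Pf}_{J_c}$ at $k=1$. So they coincide, and Lemma 6.1 gives $f^\flat|_L=f^\circ|_L$.

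Every $O(n)$-fixed vector of type $V_\mu$ is $\phi(w)$ for some $\phi\in\operatorname{Hom}_K(V_\mu,\Pi)$, where $w\in V_\mu$ equals $1$ on $O(n)$. If $\phi(w)|_L=0$, then $\operatorname{res}\circ\,\phi=0$ by (6.2). So $\phi(w')(1)=0$ for all $w'$, and hence $\phi=0$. This proves (3).

For (4) we use Kemarsky's theorem [K, Theorem 1.3]; see also [PWZ, Theorem 1.1].

**(6.3)** *If $\Pi$ is distinguished, there is an involution $\iota$ of $\{1,\dots,n\}$ with $(\kappa_{\iota(j)},\nu_{\iota(j)})=(\kappa_j,-\nu_j)$, and $\kappa_j$ is even whenever $\iota(j)=j$.*

Hence $d=0$ and $\nu_\Sigma=0$. The weight $\mu$ is even. By the argument in §6.2, the weight of every $K$-type of $\Pi$ with an $O(n)$-fixed vector dominates $\mu$. So $V_\mu$ is the distinguished minimal $K$-type. The period formula is (2) at $s=1$. ∎

## 7. Proof of Theorem C

We first remove the ordering condition on $\kappa$.

**Lemma 7.1.** *Suppose $\kappa_j<\kappa_{j+1}$, and let $(\kappa',\nu')$ be obtained by exchanging positions $j$ and $j+1$. Let $s_j$ be the matrix $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ embedded in these positions. For $v\in V_\kappa$ put $v'(k)=v(s_jk)$. Then $W_{v'}$, formed in $I(\kappa',\nu')$, equals $W_v$.*

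*Proof.* First let $n=2$, and write $v(k)=(\det k)^{\kappa_2}P(\bar k_{11},\bar k_{12})$. Then $v'(k)=(\det k)^{\kappa_1}P(-k_{12},k_{11})$.

Put $\eta=\operatorname{diag}(1,-1)$. The automorphism $g\mapsto\eta\bar g\eta$ preserves $\psi$ and fixes $A^+$. It carries $f_{v'}$ to the section of $I(-\kappa',\nu')$ given on $K$ by $(\det k)^{-\kappa_1}P(\bar k_{12},\bar k_{11})$. Formula (3.2) applies to this section. The substitution $z_{1,1}\mapsto a_1a_2/z_{1,1}$ exchanges the two entries of $M_1$ and exchanges $t_1$ with $t_2$. So $W_{v'}=W_v$ on $A^+$, and hence on $G$ by equivariance.

For general $n$, compute the Jacquet integral in stages, first over the root subgroup at $(j,j+1)$. The inner integral is a rank-two Jacquet integral of a vector in the minimal type, by §6.1. By the case $n=2$, the two inner integrals agree after multiplication by their rank-two gamma factors. The remaining factors of $\Gamma_{\kappa,\nu}$ and $\Gamma_{\kappa',\nu'}$ are the same.

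The outer integrals converge absolutely when $\nu_j-\nu_{j+1}$ is bounded and all other differences $\operatorname{Re}(\nu_b-\nu_a)$, $a<b$, are large. The lemma follows by analytic continuation. ∎

For $\kappa$ in any order, define
$$f^\circ=\varepsilon(\kappa)f_{F^\circ_{e_n}},\qquad\varepsilon(\kappa)=(-1)^{\#\{a<b\,:\ \kappa_a>\kappa_b,\ \kappa_a\text{ odd},\ \kappa_b\text{ even}\}}.$$
The map $v\mapsto v'$ of Lemma 7.1 sends each $v_I$ to plus or minus the corresponding vector for $\kappa'$. The sign is minus exactly when $\kappa'_j$ is odd and $\kappa'_{j+1}$ is even. So sorting $\kappa$ does not change $W^\circ=\Gamma_{\kappa,\nu}\mathcal Jf^\circ$, and Theorem A holds in every order. In particular, for distinguished unitary $\Pi$,
$$\ell_\Pi(f^\circ)=L(1,\Pi,\mathrm{As})/\Gamma_{\kappa,\nu}\ne0.\tag{7.1}$$
This also holds in rank one, where both sides equal $1$.

We use three known facts about irreducible unitary generic representations.

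- The period $\mathcal P$ converges absolutely and is a continuous functional invariant under the real mirabolic subgroup; see [HJ, Lemma 6.8] and [W, §3].
- On a distinguished representation, every such functional is $H$-invariant [K, Theorem 1.1].
- The space of continuous $H$-invariant functionals has dimension at most one [AG].

Now let $\Pi=\Pi_1\times\dots\times\Pi_p$, with Levi subgroup $L$. This representation is irreducible, unitary and generic. Denote the right side of Theorem C by $\mathcal C(f)$.

The function $h\mapsto(\bigotimes\ell_{\Pi_i})(\operatorname{res}(hf))$ on $H$ transforms on the left under $P^-(\mathbb R)$ by $\delta_{P^-(\mathbb C)}^{1/2}=\delta_{P^-(\mathbb R)}$. So $\mathcal C$ is $H$-invariant.

By (6.3), each odd value of $\kappa$ occurs an even number of times in each block of $L$. Hence $\varepsilon(\kappa)$ is the product of the signs of the blocks, and $F^\circ|_L$ is the product of the functions $F^\circ$ of the blocks. Lemma 6.1 gives $\operatorname{res}f^\circ=\bigotimes_if_i^\circ$. Since $f^\circ$ is $O(n)$-fixed,
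$$\mathcal C(f^\circ)=\prod_i\ell_{\Pi_i}(f_i^\circ)\ne0.$$
So $\Pi$ is distinguished, and $\ell_\Pi=c\,\mathcal C$ for a constant $c$. By (7.1),
$$c=\prod_{\substack{a<b\\ \text{in different blocks}}}\frac{\Gamma_{\mathbb C}\big(1+\nu_a+\nu_b+|\kappa_a-\kappa_b|/2\big)}{\Gamma_{\mathbb C}\big(1-\nu_a+\nu_b+|\kappa_a-\kappa_b|/2\big)}.$$
The involution (6.3) of the block containing $a$ matches the numerators with the denominators. Hence $c=1$. ∎
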